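\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of a sufficient condition]{A short proof of Florek's sufficient condition for cubic $3$-connected plane bipartite graphs to be hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to Barnette's conjecture, proved by OpenAI in 2026, all cubic $3$-connected plane bipartite graphs are hamiltonian. Call a face of such a graph big if it is not a quadrilateral. In 2023 Florek settled the case in which every face is adjacent to at most four big faces. We give a short elementary proof of his theorem. It colours the vertices of the dual triangulation directly, and its main step is the fact that a union of two matchings is bipartite.
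\end{abstract}

\keywords{Barnette's conjecture, Hamilton cycles, Eulerian plane triangulations, induced forests}

\maketitle

\section{Introduction}

All graphs below are finite, and they are simple except for the auxiliary multigraphs of Section~\ref{sec:hard}. Our terminology follows Diestel \cite{Diestel}. Two neighbours of a vertex in a plane graph are \textit{consecutive} if they follow one another in the cyclic order around it. In a plane triangulation with at least four vertices, the neighbours of a vertex, taken in this order, form a cycle called its \textit{link}.

Let $\mathcal P$ be the class of cubic $3$-connected plane bipartite graphs. Barnette \cite{Barnette} conjectured in 1969 that all members of $\mathcal P$ are hamiltonian. Goodey \cite{Goodey} confirmed this when the faces have at most six edges, and Schnieders \cite{Schnieders} when they have at most eight. Florek \cite{Florek23} confirmed it when each face is adjacent to at most four faces that are not quadrilaterals. The whole conjecture was recently proved by OpenAI \cite{OpenAI}, and Li \cite{Li} has given a combinatorial exposition of that proof. It reduces the problem to cyclically $4$-edge-connected graphs, finds a $2$-factor in an auxiliary incidence graph, and then applies a signed counting argument to pairs of perfect matchings. Our aim is a proof of Florek's theorem that is much simpler than either his argument or the general one.

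The duals of the graphs in $\mathcal P$ are the Eulerian plane triangulations with at least four vertices. From now on $G$ denotes such a triangulation. Apart from the Jordan curve theorem, we need only two classical results. By Stein \cite{Stein}, the dual $G^{*}$ is hamiltonian if and only if $V(G)$ can be partitioned into two sets that induce forests. By Heawood \cite{Heawood}, $V(G)$ can be partitioned into three independent sets $V_1,V_2,V_3$. The vertices of $V_i$ are said to have \textit{type} $i$, so every face of $G$ has one vertex of each type.

As in \cite{Florek23}, vertices of degree $4$ in $G$ are \textit{small}, and the others, which have degree at least $6$, are \textit{big}. Let $B$ be the set of big vertices and let $J=G[B]$, with the embedding inherited from $G$. A \textit{colouring} always uses two colours $\alpha_1,\alpha_2$ and need not be proper.

\begin{definition}
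A colouring of $V(G)$ is \textit{admissible} if no facial cycle of $G$ and no cycle of $J$ is monochromatic.
\end{definition}

The next lemma, proved in Section~\ref{sec:reduction}, disposes of the small vertices. It is a variant of results of Florek \cite{Florek12} and of Alt, Payne, Schmidt and Wood \cite{APSW}, and the recolouring step in its proof appears in \cite{APSW}.

\begin{lemma}\label{lem:reduction}
If $G$ has an admissible colouring, then $G^{*}$ is hamiltonian.
\end{lemma}

The work lies in the following theorem. We prepare its proof in Section~\ref{sec:hard} and complete it in Section~\ref{sec:final}.

\begin{theorem}\label{thm:colouring}
If $\Delta(J)\leqslant 4$, then $G$ has an admissible colouring.
\end{theorem}

We start from the scheme of \cite{Florek12,Florek20}, in which type $1$ receives one colour, type $2$ receives the other, and type $3$ is shared between them. The new step is to reverse the colours on a greedily chosen set $F\subseteq V_1\cup V_2$. After this, the vertices that are difficult to colour become the edges of two multigraphs of maximum degree at most $3$, whose cycles can all be broken at once. No connectivity reduction is needed, and neither are the compatible partitions and the sequences of good colourings of \cite{Florek23}.

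Lemma~\ref{lem:reduction} and Theorem~\ref{thm:colouring} together give the main theorem of \cite{Florek23}.

\begin{theorem}[Florek]\label{thm:main}
Let $G$ be an Eulerian plane triangulation other than the $3$-cycle, in which every vertex has at most four big neighbours. Then $G^{*}$ has a Hamilton cycle.
\end{theorem}

\section{From an admissible colouring to a Hamilton cycle of $G^{*}$}\label{sec:reduction}

The following observation will be applied once to $G$ and once to $J$.

\begin{lemma}\label{lem:jordan}
Let $v$ be a vertex of degree $4$ in a partially coloured plane graph. If its neighbours have colours $\alpha_1,\alpha_2,\alpha_1,\alpha_2$ in cyclic order, then $v$ can be given a colour with which it lies on no monochromatic cycle.
\end{lemma}

\begin{proof}
Otherwise, for $i=1,2$, there is a cycle through $v$ whose other vertices all have colour $\alpha_i$. These two cycles meet only at $v$ and cross there, contrary to the Jordan curve theorem.
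\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:reduction}]
Take an admissible colouring with the fewest monochromatic cycles in $G$. Suppose that $C$ is such a cycle, say of colour $\alpha_1$. It is not a cycle of $J$, so it contains a small vertex $v$. Two neighbours of $v$ lie on $C$, and no two consecutive neighbours of $v$ have colour $\alpha_1$, because no face is monochromatic. So the colours alternate around $v$. By Lemma~\ref{lem:jordan}, recolouring $v$ with $\alpha_2$ creates no monochromatic cycle. The new colouring is therefore admissible, and $C$ is no longer monochromatic, a contradiction. Thus both colour classes induce forests, and Stein's theorem applies.
\end{proof}

\section{The hard vertices of $J$}\label{sec:hard}

We first describe the faces of $J$. This description is noted in \cite{Florek23}, and we include a proof.

\begin{lemma}\label{lem:faces}
Every face of $J$ with an edge on its boundary is bounded by a $3$-cycle or a $4$-cycle.
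\end{lemma}

\begin{proof}
Let $f$ be such a face. We may assume that it is not a face of $G$. Then $f$ contains a face of $G$ with two big vertices and one small vertex. Hence the link of some big vertex $y$ contains a walk $xs_1\ldots s_kz$, with $k\geqslant1$, in which $x,z$ are big and $s_1,\ldots,s_k$ are distinct small vertices lying in $f$. Choose $y$ and this walk with $k$ as large as possible.

Each $s_j$ has exactly one neighbour besides $y$ and its two neighbours on the walk. This vertex is the same for $s_j$ and $s_{j+1}$, since it lies on the second face of $G$ at the edge $s_js_{j+1}$. So one vertex $t\neq y$ is adjacent to all of $x,s_1,\ldots,s_k,z$. We have $x\neq z$, since otherwise the faces $xys_1$, $xs_1t$, $xts_k$, $xs_ky$ would surround $x$, and $x$ would be small. Thus $xyzt$ is a $4$-cycle, and the faces of $G$ at $s_1,\ldots,s_k$ fill one of its sides. If $t$ is big, this side is $f$.

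Let $t$ be small. Then $k\leqslant 2$. Also $k\neq 1$, for otherwise the path $ys_1t$ in the link of $x$ would extend to a walk contradicting the choice of $k$. So the link of $t$ is $xs_1s_2z$. Hence $xtz$ is a face of $G$, and $f$ is bounded by the $3$-cycle $xyz$.
\end{proof}

For the rest of the paper assume that $\Delta(J)\leqslant4$. The two patterns in the next definition also play a role in \cite{Florek23}.

\begin{definition}
A big vertex of type $3$ is \textit{hard} if its neighbours in $J$ have types $1,1,2,2$ in cyclic order, and \textit{alternating} if they have types $1,2,1,2$. All other big vertices of type $3$ are \textit{easy}.
\end{definition}

Since $\Delta(J)\leqslant 4$, an easy vertex has at most one big neighbour of type $i$ for some $i\in\{1,2\}$.

Let $F\subseteq B\cap(V_1\cup V_2)$ be a maximal set such that every vertex of $F$ has four hard neighbours and no two vertices of $F$ have a common hard neighbour. Let $A$ be the set of hard vertices with no neighbour in $F$. By the maximality of $F$,
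\begin{equation}\tag{$*$}
\text{no vertex of $J$ has four neighbours in $A$.}
\end{equation}
For $i=1,2$, let $H_i$ be the multigraph with vertex set $B\cap V_i$ and edge set $A$, in which $v\in A$ joins its two big neighbours of type $i$. It has no loops, and $\Delta(H_i)\leqslant3$ by $(*)$.

\begin{lemma}\label{lem:parallel}
If $u$ has degree $3$ in $H_i$, then exactly two of the three edges at $u$ are parallel.
\end{lemma}

\begin{proof}
By symmetry let $i=1$. In this proof neighbours and faces are taken in $J$. As $u$ has at most four neighbours, we can call the three in $A$ by the names $a,b,c$ so that $b$ is consecutive to both $a$ and $c$ around $u$. Let $u'$ be the other neighbour of $b$ of type $1$. Since $b$ is hard, one face at the edge $ub$ contains the path $ubu'$, and the other contains a path $ubw$ with $w$ of type $2$. One of these faces contains $a$ and the other contains $c$. By Lemma~\ref{lem:faces} we may assume that they are the $4$-cycles
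\[
ubu'a \qquad\text{and}\qquad ubwc .
\]
So $a$ and $b$ are parallel in $H_1$.

Suppose that $c$ is also adjacent to $u'$. Since $c$ is hard and $w$ has type $2$, the second face at the edge $uc$ contains the path $ucu'$. As $u$ and $u'$ are not adjacent, this face is a $4$-cycle $ucu'y$. Here $y\neq b$, because $u$ has degree at least $3$. Also $y\neq a$, since otherwise the path $uau'$ would lie on two faces and $a$ would have degree $2$. Thus the neighbours of $u$ are $a,b,c,y$ in this cyclic order, and these are all the neighbours of $u'$ as well. The vertices $b,c$ lie on the same side of the cycle $uau'y$, so $a$ and $y$ are consecutive around both $u$ and $u'$.

Let $u,u',p',p$ be the neighbours of the hard vertex $a$ in cyclic order. The faces at the edges $au$ and $au'$ other than $ubu'a$ then contain the walks $pauy$ and $p'au'y$, respectively. By Lemma~\ref{lem:faces}, $y$ is equal or adjacent to each of $p,p'$. These two vertices are distinct and non-adjacent, both being of type $2$, so $y$ is adjacent to both. Hence $y$ has type $3$ and has the same four neighbours as $a$. The face $ucu'y$ shows that $u,u'$ are consecutive around $y$, so $y$ is hard. Like $a$, it has no neighbour in $F$. Therefore $a,b,c,y\in A$, contrary to $(*)$.
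\end{proof}

We can now colour $A$. Replacing cycles by disjoint pairs of edges, as we do below, is a known device. It is an instance of reducing a matroid to a partition matroid (see \cite{BSY}).

\begin{lemma}\label{lem:pairs}
The set $A$ can be coloured so that every cycle of $H_1$ and every cycle of $H_2$ has edges of both colours.
\end{lemma}

\begin{proof}
Fix $i\in\{1,2\}$. By Lemma~\ref{lem:parallel} and $\Delta(H_i)\leqslant 3$, no three edges of $H_i$ are parallel, and the $2$-cycles of $H_i$ are vertex-disjoint and cover all vertices of degree $3$. Shrink each $2$-cycle to a single vertex, discarding its two edges. The resulting multigraph $H_i'$ has no loops and has maximum degree at most $2$, so its cycles are disjoint.

Form a family $M_i$ of pairs by taking the two edges of each $2$-cycle of $H_i$ and any two edges of each cycle of $H_i'$. These pairs are disjoint. Every cycle of $H_i$ contains one of them, since it is either a $2$-cycle or includes all edges of a cycle of $H_i'$.

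Now $M_1$ and $M_2$ are two matchings on the set $A$, so their union is a bipartite graph. A proper $2$-colouring of this graph has the required property.
\end{proof}

\section{The final colouring}\label{sec:final}

\begin{proof}[\bf Proof of Theorem \ref{thm:colouring}]
We colour $V(G)$ in the following order.
\begin{enumerate}
\item For $i=1,2$, give colour $\alpha_i$ to $V_i\setminus F$ and colour $\alpha_{3-i}$ to $V_i\cap F$.
\item For $i=1,2$, give colour $\alpha_i$ to every vertex of type $3$, big or small, with a neighbour in $V_i\cap F$. Colour the other small vertices of type $3$ arbitrarily.
\item Colour $A$ as in Lemma~\ref{lem:pairs}.
\item Give each easy vertex a colour $\alpha_i$ such that it has at most one big neighbour of type $i$.
\item Colour the alternating vertices one at a time, so that none of them completes a monochromatic cycle in $J$.
\end{enumerate}

These rules are consistent. Indeed, all big neighbours of a vertex of $F$ are hard. So $F$ is independent, and no easy or alternating vertex has a neighbour in $F$. A hard vertex has at most one neighbour in $F$. A small vertex of type $3$ cannot have neighbours in both $V_1\cap F$ and $V_2\cap F$, since they would be adjacent on its link. Finally, the big neighbours of an alternating vertex receive alternating colours in step (1), so step (5) is possible by Lemma~\ref{lem:jordan}.

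No face of $G$ is monochromatic. If a face has a vertex in $F$, then this vertex and the vertex of type $3$ on the face have different colours. Otherwise its vertices of types $1$ and $2$ have different colours.

Suppose that $J$ has a cycle $C$ of colour $\alpha_i$. By step (5), $C$ has no alternating vertex. It has no vertex of $F$, since such a vertex differs in colour from all its big neighbours. So the vertices of $C$ belong alternately to $V_i\setminus F$ and to $V_3$. Let $v$ be a vertex of type $3$ on $C$. Then $v$ has colour $\alpha_i$ and has two big neighbours in $V_i\setminus F$. By step (4) it is not easy, so it is hard. If $v$ had a neighbour in $F$, then by step (2) this would be a third big neighbour of type $i$, which is impossible. Hence $v\in A$. Thus $C$ corresponds to a cycle of $H_i$ whose edges all have colour $\alpha_i$, contrary to step (3). The colouring is therefore admissible.
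\end{proof}

\begin{thebibliography}{99}

\bibitem{APSW} H. Alt, M. S. Payne, J. M. Schmidt and D. R. Wood, Thoughts on Barnette's conjecture, \textit{Australas. J. Combin.} \textbf{64} (2016), 354--365.

\bibitem{Barnette} D. W. Barnette, Conjecture 5, in: W. T. Tutte (ed.), \textit{Recent Progress in Combinatorics}, Academic Press, 1969, p.~343.

\bibitem{BSY} K. B\'erczi, T. Schwarcz and Y. Yamaguchi, List coloring of two matroids through reduction to partition matroids, \textit{SIAM J. Discrete Math.} \textbf{35} (2021), 2192--2209.

\bibitem{Diestel} R. Diestel, \textit{Graph Theory}, Springer, 2005.

\bibitem{Florek12} J. Florek, On Barnette's conjecture and $H^{+-}$ property, arXiv:1208.4332 (2012).

\bibitem{Florek20} J. Florek, Graphs with multi-$4$-cycles and the Barnette's conjecture, arXiv:2002.05288 (2020).

\bibitem{Florek23} J. Florek, A sufficient condition for cubic $3$-connected plane bipartite graphs to be hamiltonian, arXiv:2309.09578 (2023).

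\bibitem{Goodey} P. R. Goodey, Hamiltonian circuits in polytopes with even sided faces, \textit{Israel J. Math.} \textbf{22} (1975), 52--56.

\bibitem{Heawood} P. J. Heawood, On the four-colour map theorem, \textit{Quart. J. Pure Appl. Math.} \textbf{29} (1898), 270--285.

\bibitem{Li} Z. Li, A note on the proof of Barnette's conjecture, arXiv:2610.30490 (2026).

\bibitem{OpenAI} OpenAI, Paired states and Hamiltonian cycles in cubic bipartite planar graphs, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Schnieders} T. Schnieders, Barnette graphs with faces up to size 8 are Hamiltonian, arXiv:2508.03531 (2025).

\bibitem{Stein} S. K. Stein, $B$-sets and planar maps, \textit{Pacific J. Math.} \textbf{37} (1971), 217--224.

\end{thebibliography}

\end{document}
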